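\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\veps}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\up}{\overline{\ell}}
\newcommand{\topr}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1}.\ }
\newcommand{\halmos}{\hfill$\Box$}

\begin{document}
\title{Stability of the Range of a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n$ count the distinct sites visited by a random walk before time $n$. The strong law $R_n/ER_n\to1$ a.s.\ is known for all transient walks on $\Z^d$ and all recurrent walks in the plane. We study the remaining case, that of recurrent walks on the line. Convergence in probability is equivalent to slow variation of the truncated Green function, but this is not enough for almost sure convergence. We give necessary and sufficient integral tests for the strong law, one for all symmetric walks and one for all walks attracted to a stable law of index one. We also evaluate $\limsup R_n/ER_n$ for every walk that obeys the weak law.
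\end{abstract}

\section{Introduction}\label{s1}

The number $R_n$ of sites visited before time $n$ by a simple random walk in two or more dimensions is almost surely (a.s.)\ asymptotic to its mean. This is the strong law of Dvoretzky and Erd\H os \cite{DE}. It needs no assumption on the steps: Kesten, Spitzer and Whitman \cite[Section 4]{Sp} proved it for every transient walk, and Jain and Pruitt \cite{JP70,JP72} for every recurrent, genuinely two-dimensional walk.

That leaves the recurrent walks on $\Z$, where the answer does depend on the steps. When the variance is finite, or more generally when the walk is attracted to a stable law of index greater than one, $R_n/ER_n$ has a nondegenerate limit distribution \cite{JP72,LR}. For walks attracted, without centering, to a Cauchy law, Le Gall and Rosen \cite{LR} proved that $R_n/ER_n\to1$ in mean. They obtained almost sure convergence under a further restriction on the norming sequence. As far as we know, it has remained undecided whether any such restriction is needed, and no necessary and sufficient condition for the strong law has been given, even for symmetric walks.

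We show that the strong law can fail when the weak law holds. We determine exactly when the strong law holds for symmetric walks, with no regularity assumed, and for walks in any stable domain of attraction, with no symmetry assumed. For arbitrary walks we characterise the weak law, find the upper limit of $R_n/ER_n$ under it, and give a sufficient condition for the strong law.

Throughout, $X,X_1,X_2,\ldots$ are i.i.d.\ integer valued random variables with $P(X=0)<1$, $S_0=0$ and $S_n=X_1+\cdots+X_n$. After dividing by a constant, we may and do assume that the support of $X$ generates the group $\Z$. Write
\[
\cR[m,n)=\{S_k:m\le k<n\},\qquad R_n=|\cR[0,n)|,\qquad r_n=ER_n .
\]
The return probabilities and the truncated Green function are
\[
u_n=P(S_n=0),\qquad G_n=\sum_{0\le k<n}u_k .
\]
We also use
\[
h_n(y)=P\big(y\in\cR[0,n)\big),\qquad I_n=\sum_{y\in\Z}h_n(y)^2 .
\]
Thus $I_n$ is the expected number of sites common to two independent copies of $\cR[0,n)$. Since $r_n\to\infty$, Kolmogorov's zero--one law shows that
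\[
\lo=\liminf_{n\to\infty}\frac{R_n}{r_n}\quad\text{and}\quad
\up=\limsup_{n\to\infty}\frac{R_n}{r_n}
\]
are a.s.\ constant. The strong law is the statement that $\lo=\up=1$.

Section \ref{s2} contains the results for general and symmetric walks, and Section \ref{s3} those for index one, with examples. Related work is discussed in Section \ref{s4}. The proofs occupy Sections \ref{s5} and \ref{s6} and the Appendix.

\section{Stability}\label{s2}

We begin with convergence in probability. The sufficiency of \eqref{sv} below is a routine second moment calculation. The point of the theorem is its necessity.

\begin{thm}[Stability in Probability of the Range]\label{weak}
The following are equivalent:
\begin{gather}
R_n/c_n\topr1\ \text{ for some constants } c_n>0;\label{w1}\\
E|R_n/r_n-1|^k\to0\ \text{ for every } k\ge1;\label{w2}\\
G_n\ \text{ is slowly varying.}\label{sv}
\end{gather}
When they hold, $c_n\sim r_n\sim n/G_n$.
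\end{thm}

Under \eqref{sv}, the upper limit $\up$ is also determined by $G$. For $\lambda>1$ let
\[
m_\lambda(n)=\max\{m\ge0: G_m\le G_n/\lambda\}.
\]
We use the conventions $e^{-n/0}=0$ and $\inf\emptyset=\infty$.

\begin{thm}[The Upper Limit]\label{upper}
For any recurrent walk satisfying \eqref{sv},
\begin{equation}\label{upf}
\up=\inf\Big\{\lambda>1:\ \sum_{n\ge1}\frac1n\,e^{-n/m_\lambda(n)}<\infty\Big\}.
\end{equation}
\end{thm}

The lower limit is more delicate. We first give a sufficient condition which applies to every walk.

\begin{thm}[A Sufficient Condition for Almost Sure Stability]\label{suff}
If
\[
\sum_{n\ge1}\frac1n\,e^{-\theta r_n/I_n}<\infty\quad\text{for every }\theta>0,
\]
then $R_n/r_n\to1$ a.s.
\end{thm}

For symmetric walks we have an exact test, which involves only the return probabilities.

\begin{thm}[Almost Sure Stability of the Range]\label{symm}
Suppose $X$ is symmetric, and put
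\begin{equation}\label{Jdef}
J(\theta)=\sum_{n\ge1}\frac1n\exp\Big(-\frac{\theta\,G_n}{n\,u_{2n}}\Big),\quad\theta>0.
\end{equation}
Then $R_n/r_n\to1$ a.s.\ if and only if $J(\theta)<\infty$ for every $\theta>0$. Moreover, under \eqref{sv}:

(i) if $J(\theta)<\infty$ for all $\theta$, then $\lo=\up=1$;

(ii) if $J(\theta)<\infty$ for some but not all $\theta$, then $0<\lo<1=\up$;

(iii) if $J(\theta)=\infty$ for all $\theta$, then $\lo=0$.
\end{thm}

\begin{rem}
For symmetric walks, \eqref{sv} is equivalent to $nu_{2n}/G_n\to0$. So the strong law differs from the weak law by a rate of convergence in this limit. It holds if $nu_{2n}/G_n=o(1/\log\log n)$, and fails if $nu_{2n}/G_n\ge c/\log\log n$ for some $c>0$ and all large $n$.
\end{rem}

\section{Stability in the Cauchy Domain of Attraction}\label{s3}

A walk attracted to a stable law of index less than one is transient, so it obeys the strong law. A recurrent walk attracted to a stable law of index greater than one violates \eqref{sv}. In this section we settle the case of index one. Thus we assume that
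\begin{equation}\label{cauchy}
L(x):=xP(|X|>x)\ \text{ is slowly varying, and }\ \frac{P(X>x)}{P(|X|>x)}\to p\in[0,1],
\end{equation}
as $x\to\infty$. No condition is placed on the centering. For $x\ge1$ define
\[
\mu(x)=E(X;|X|\le x),\qquad M(x)=L(x)+|\mu(x)|,\qquad
H(x)=\int_1^x\frac{L(y)}{M(y)^2}\,\frac{\rmd y}{y}.
\]
The walk is recurrent if and only if $H(\infty)=\infty$ (see Lemma \ref{est}). The test is in terms of
\begin{equation}\label{Wdef}
W(x)=M(x)H(x)\log\frac{eM(x)}{L(x)}\quad\text{and}\quad
J^*(\theta)=\int_1^\infty e^{-\theta W(x)}\,\frac{\rmd x}{x}.
\end{equation}

\begin{thm}\label{cau}
Suppose \eqref{cauchy} holds and the walk is recurrent. Then $R_n/r_n\topr1$, and the convergence is almost sure if and only if $J^*(\theta)<\infty$ for every $\theta>0$. In more detail:

(a) if $p=1/2$, statements (i)--(iii) of Theorem \ref{symm} hold with $J^*$ in place of $J$;

(b) if $p\ne1/2$, then $J^*(\theta)=\infty$ for small $\theta$, and $\lo<1$.
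\end{thm}

\begin{rem}
If $L$ is bounded away from zero, then
\[
\int^\infty W(x)^{-2}\,\frac{\rmd x}x\le C\int^\infty H^{-2}\,\rmd H<\infty,
\]
so the strong law holds. When $L$ tends to zero, all of (i)--(iii) occur. Take $\alpha>0$ and a symmetric $X$ with
\[
P(|X|>x)\sim\frac1x\exp\Big(-\frac{\log x}{(\log\log x)^\alpha}\Big).
\]
Then $M=L$, the walk is recurrent, and $W(x)\sim(\log\log x)^\alpha$. Hence the strong law holds for $\alpha>1$, while $0<\lo<1$ for $\alpha=1$ and $\lo=0$ for $\alpha<1$. In particular, the weak law of \cite{LR} cannot in general be improved to a strong law.

The upper limit can be nontrivial too. Replace $(\log\log x)^\alpha$ by $\log\log\log x$, and suppose $P(X=0)>0$. The local limit theorem gives $nu_n/G_n\sim1/\log\log\log n$, whence $n/m_\lambda(n)=(\log\log n)^{\log\lambda+o(1)}$. For this walk $R_n/r_n\topr1$, but $\lo=0$ and $\up=e$.
\end{rem}

\begin{rem}\label{skew}
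Let $X\ge-1$, $EX=0$ and $P(X>x)\sim c/(x\log^2x)$. Then $G_n$ is of order $\log n$, as it is for a symmetric walk with $L(x)\to1$. The latter obeys the strong law, but by Part (b) the former does not. The reason can be seen directly. The walk sweeps to the left at speed of order $1/\log n$, and infinitely often a jump to the right of order $n/\log n$ makes it retrace a fixed fraction of its path.
\end{rem}

\section{Concluding Remarks}\label{s4}

Deviations of the range have been studied in depth for walks with finite variance or regular tails; see \cite{Chen} for an account. In the plane, the laws of the iterated logarithm of \cite{BK} and \cite{BCR} show that downward fluctuations of $R_n-r_n$ are larger than upward ones. The same asymmetry lies behind case (ii) of Theorem \ref{symm}, where the fluctuations have reached the size of the mean. Planar deviations on that scale are the subject of \cite{LV} and \cite{PV}. A strong law for the boundary of the range, in the normal domain of attraction of the Cauchy law, is in \cite{DGK}.

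Several devices used below have earlier sources. Subadditivity is the basis of the upper deviation results in \cite{HK}, and a walk is pushed in one direction to enlarge its range in \cite{PV}. Compensating the overlaps of successive pieces of the path is a method used for transient walks in \cite{AS}. Reducing the range by confinement goes back to \cite{DV} and, on the scale of the mean, to \cite{BBH}. The proof of Lemma \ref{conf} uses the usual truncation argument for Nash inequalities (cf.\ \cite{Cou}) and the spectral representation of hitting times of reversible chains (cf.\ \cite[Chapter 3]{AF}).

For a walk which is neither symmetric nor attracted to a stable law, Theorems \ref{weak} and \ref{upper} give necessary conditions for the strong law and Theorem \ref{suff} a sufficient one. We do not have a single test covering all such walks. Remark \ref{skew} shows that it could not depend only on the order of magnitude of $G_n$.

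\section{Proofs for Section \ref{s2}}\label{s5}

We write $c$ and $C$ for positive constants which may depend on the law of $X$ and may change from line to line. Standard facts about regular variation are taken from \cite{BGT}.

We first record some classical relations. Since $r_n=\sum_{k<n}P(S_1\ne0,\ldots,S_k\ne0)$, the ratio $r_n/n$ is nonincreasing. Let $g_n(y)=\sum_{k<n}P(S_k=y)$. Stopping at the first visit to $y$ gives
\begin{equation}\label{gh}
g_n(y)\le h_n(y)G_n,\qquad h_n(y)G_m\le g_{n+m}(y).
\end{equation}
Summing over $y$, we get $n\le r_nG_n$ and $r_nG_m\le n+m$. Take $m/n$ small and fixed in the last inequality. It follows that $r_nG_n\sim n$ whenever one of $G_n$ and $r_n/n$ is slowly varying. Therefore
\begin{equation}\label{doub}
\eqref{sv}\text{ holds if and only if } r_{2n}\sim2r_n,\text{ and then } r_n\sim n/G_n .
\end{equation}
Also $\|g_{2n}\|_2\le2\|g_n\|_2$, so \eqref{gh} gives
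\begin{equation}\label{Ig}
I_n\le4\|g_n\|_2^2/G_n^2 .
\end{equation}
Finally, ordering $k$ sites by their hitting times and using the strong Markov property, we have
\begin{equation}\label{mom}
ER_n^k\le k!\,r_n^k,\quad k\ge1 .
\end{equation}

We will often cut the walk into blocks of length $b$. Block $i\ge0$ consists of the steps $X_{ib+1},\ldots,X_{(i+1)b}$. Put
\[
A_i=\cR[ib,(i+1)b),\qquad B_i=\cR[0,ib),\qquad Y_i=\sum_{y\in B_i}h_b(y-S_{ib}).
\]
Then $Y_i$ is the conditional expectation of $|A_i\cap B_i|$ given the first $ib$ steps. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
Y_i\le\sqrt{R_{ib}I_b},\qquad\text{and in particular}\qquad 2r_b-r_{2b}=EY_1\le\sqrt{r_bI_b}.
\end{equation}
The first bound does not depend on the shape of $B_i$. This is what allows us to do without regularity assumptions.

\begin{lem}\label{mart}
For integers $b,K\ge1$ and $0<\veps<1$, each of the events
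\begin{gather}
\big\{R_{kb}\ge(k+\veps K)r_b\ \text{ for some }k\le K\big\},\label{ev1}\\
\Big\{R_{kb}+\sum_{i<k}Y_i\le(k-\veps K)r_b\ \text{ for some }k\le K\Big\}\label{ev2}
\end{gather}
has probability at most $e^{-\veps^2K/4}$.
\end{lem}

\pf{Lemma \ref{mart}}
Let $t=\veps/2$. By \eqref{mom}, $Ee^{tR_b/r_b}\le(1-t)^{-1}\le e^{t+t^2}$. Next, $|A_i\setminus B_i|/r_b$ is nonnegative, with conditional mean $1-Y_i/r_b$ and conditional second moment at most 2. Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$, its conditional Laplace transform at $t$ is at most $\exp(-t(1-Y_i/r_b)+t^2)$. As $R_{kb}=\sum_{i<k}|A_i\setminus B_i|$, both
\[
\exp\Big(\frac t{r_b}\sum_{i<k}|A_i|-tk-t^2k\Big)\quad\text{and}\quad
\exp\Big(tk-\frac t{r_b}\Big(R_{kb}+\sum_{i<k}Y_i\Big)-t^2k\Big)
\]
are supermartingales in $k$, started at 1. On \eqref{ev1} the first of them reaches $e^{(t\veps-t^2)K}=e^{\veps^2K/4}$, and on \eqref{ev2} the second does. The maximal inequality completes the proof.
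\halmos

\begin{lem}\label{push}
Suppose $R_n/r_n\topr1$. For each $\veps\in(0,1)$ there are $C_\veps>0$ and $n_0$ such that
\[
P\big(R_{Kn}\ge(1-\veps)Kr_n\big)\ge e^{-C_\veps K}\quad\text{for all } n\ge n_0,\ K\ge1 .
\]
\end{lem}

\pf{Lemma \ref{push}}
We use Montgomery-Smith's inequality \cite{MS}: for any i.i.d.\ steps and any $t>0$,
\[
P\Big(\max_{k\le b}|S_k|>30t\Big)\le9P(|S_b|>t).
\]
Let $q$ be the largest integer with $P(|S_b|\ge q)\ge1/18$. Then $q\ge1$ for large $b$, because $u_b\to0$. Changing the sign of the walk if necessary, we have $P(S_b\ge q)\ge1/36$. By the inequality and time reversal, each of the events
\[
\Big\{\min_{k\le b}S_k\ge-30q\Big\},\qquad\Big\{\min_{k\le b}(S_b-S_k)\ge-30q\Big\}
\]
has probability at least $1/2$. These two events and $\{S_b\ge q\}$ are increasing in the steps. By Harris's inequality \cite{Har}, all three occur with probability at least $1/144$. Call a block \emph{good} if its steps have these three properties. If blocks $i,\ldots,j$ are all good and $j-i\ge62$, then
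\[
\min A_j\ge S_{jb}-30q\ge S_{(i+1)b}+31q>\max A_i .
\]

Fix an integer $D>122/\veps$ and take $b=\lfloor n/D\rfloor$. Divide the blocks into consecutive groups of $D$. Call a group \emph{successful} if all its blocks are good and the union of its first $D-61$ sets $A_i$ has at least $(1-\veps)r_n$ points. For large $n$ we have $r_{(D-61)b}\ge(1-\veps/2)r_n$, so the second requirement has probability tending to one. Hence the groups are successful independently, each with probability at least $144^{-D}/2$. If the first $K$ groups are successful, the $K$ unions are disjoint subsets of $\cR[0,Kn)$.
\halmos

\pf{Theorem \ref{weak}}
Assume \eqref{w1}. By Markov's inequality $c_n/r_n$ is bounded, so $(R_n-c_n)/r_n\topr0$. By \eqref{mom} this convergence holds in every mean. Thus $c_n\sim r_n$, and \eqref{w2} holds.

Assume \eqref{w2}. Lemma \ref{push} with $K=2$, together with $R_{2n}/r_{2n}\topr1$, gives $\liminf r_{2n}/r_n\ge2$. Since $r_{2n}\le2r_n$, \eqref{sv} follows from \eqref{doub}.

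Assume \eqref{sv}. Fix $K$ and put $b=\lceil n/K\rceil$. Since $R_n\le\sum_{i<K}|A_i|$, we get from \eqref{mom} and \eqref{doub} that
\[
ER_n^2\le(K^2+K)r_b^2\sim(1+1/K)r_n^2 .
\]
As $K$ is arbitrary, the variance of $R_n/r_n$ tends to zero, which gives \eqref{w1}.
\halmos

\begin{lem}\label{BC}
Assume \eqref{sv}. Let $\gamma>0$, and let $N_j$ be positive integers with $N_{j+1}\ge3N_j/2$ for large $j$.

(a) If $\sum_jP(R_{N_j}\ge\gamma r_{N_j})=\infty$, then $\up\ge\gamma$.

(b) If $\sum_jP(R_{N_j}\le\gamma r_{N_j})=\infty$, then $\lo\le\gamma$.
\end{lem}

\pf{Lemma \ref{BC}}
Fix $\veps>0$. Restrict $j$ to an arithmetic progression, with a large difference, along which the series still diverges. After relabelling, we may assume that $T_j:=N_1+\cdots+N_j\le(1+\veps)N_j$. The variables $|\cR[T_{j-1},T_j)|$ are independent, with the laws of $R_{N_j}$, and $r_{N_j}\le r_{T_j}\le(1+\veps)r_{N_j}$. Part (a) now follows from the Borel--Cantelli lemma.

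For (b), let
\[
E_j=\big\{|\cR[T_{j-1},T_j)|\le\gamma r_{N_j}\big\},\qquad F_j=\big\{R_{T_{j-1}}\le4\veps r_{N_j}\big\}.
\]
For large $j$, \eqref{doub} gives $r_{T_{j-1}}\le2\veps r_{N_j}$, and so $P(F_j)\ge1/2$. Also $F_j$ is independent of $(E_i)_{i\ge j}$. Decomposing according to the last $j\in[m,m']$ for which $E_j$ occurs, we find, for large $m$,
\[
P\Big(\bigcup_{j=m}^{m'}(E_j\cap F_j)\Big)\ge\frac12P\Big(\bigcup_{j=m}^{m'}E_j\Big)\to\frac12\quad\text{as }m'\to\infty .
\]
So $E_j\cap F_j$ occurs infinitely often with positive probability. Since $\lo$ is constant, $\lo\le\gamma+4\veps$.
\halmos

\pf{Theorem \ref{upper}}
Fix $\lambda>1$ and $\veps\in(0,1/2)$. Put $m_l=m_\lambda(2^l)$ and $K_l=2^l/m_l$. By recurrence, $m_l\to\infty$ and $G_{m_l}\sim G_{2^l}/\lambda$. By \eqref{sv}, $K_l\to\infty$. If $b$ is of the same order as $m_l$, then \eqref{doub} gives
\begin{equation}\label{lam}
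r_b/b\sim\lambda r_n/n\quad\text{uniformly for }2^{l-1}\le n\le2^l .
\end{equation}

Suppose the series in \eqref{upf} converges. Since $m_\lambda(n)$ is nondecreasing in $n$, we have $\sum_le^{-2K_l}<\infty$. Take $b=\lceil\veps^2m_l/16\rceil$ and $K=\lceil2^l/b\rceil$. For large $l$ the event \eqref{ev1} has probability at most $e^{-2K_l}$. Hence a.s., for large $l$ and $2^{l-1}\le n\le2^l$,
\[
R_n\le(\lceil n/b\rceil+\veps K)r_b\le(1+2\veps+o(1))\lambda r_n .
\]
Thus $\up\le\lambda$.

Suppose the series diverges. Then $\sum_le^{-K_l/2}=\infty$. Take $b=\lceil2C_\veps m_l\rceil$ and $K=\lfloor2^l/b\rfloor$. By Lemma \ref{push} and \eqref{lam}, for large $l$,
\[
P\big(R_{2^l}\ge(1-2\veps)\lambda r_{2^l}\big)\ge P\big(R_{Kb}\ge(1-\veps)Kr_b\big)\ge e^{-K_l/2}.
\]
Lemma \ref{BC} gives $\up\ge\lambda$. Finally, $\up\ge1$ by Theorem \ref{weak}.
\halmos

\bigskip
The convergence halves of all our tests come from one lemma. For a block length $b$, write $z_k=R_{kb}/(kr_b)$. Call a positive sequence $(w_j)$ \emph{admissible} if $w_j\to\infty$, $\sup_jw_{j+1}/w_j<\infty$, and the following holds. For each $\veps\in(0,1/4]$ there is a $\Gamma=\Gamma(\veps)$ such that, for every $a>0$, all $j\ge j_0(a,\veps)$ and all integers $1\le K\le aw_j$, we have, with $b=2^j$,
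\begin{equation}\label{adm}
P\Big(z_k+\sqrt{\Gamma az_k}\ge1-3\veps\ \text{ for all }K/2\le k\le K\Big)\ge1-2e^{-\veps^2K/4}.
\end{equation}
By \eqref{CS}, outside the event \eqref{ev2} we have
\begin{equation}\label{basic}
z_k+\sqrt{K(I_b/r_b)z_k}\ge1-2\veps\quad\text{for all }K/2\le k\le K .
\end{equation}
So \eqref{adm} is automatic when $w_j=O(r_{2^j}/I_{2^j})$.

\begin{lem}\label{conv}
Assume \eqref{sv}, and let $(w_j)$ be admissible.

(a) For each $a>0$, $r_{K2^j}\sim Kr_{2^j}$ as $j\to\infty$, uniformly for $1\le K\le aw_j$.

(b) If $\sum_je^{-\theta w_j}<\infty$ for some $\theta>0$, then $\lo>0$ and $\up=1$. If the series converges for every $\theta>0$, then $\lo=1$.
\end{lem}

\pf{Lemma \ref{conv}}
(a) Let $b=2^j$ and $K_0=\lfloor\veps^2w_j/\Gamma\rfloor$. By \eqref{adm}, $z_{K_0}\ge1-4\veps$ with probability tending to one. Hence $r_{K_0b}\ge(1-4\veps-o(1))K_0r_b$. Now $K/K_0$ is bounded, and $r_n/n$ is nonincreasing and slowly varying. Therefore
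\[
\frac{r_b}b\ge\frac{r_{Kb}}{Kb}\ge(1-o(1))\frac{r_{K_0b}}{K_0b}\ge(1-4\veps-o(1))\frac{r_b}b .
\]

(b) Suppose the series converges at $\theta$. Fix $\veps\in(0,1/4]$, and put $a=4\theta/\veps^2$ and $C_0=\sup_jw_{j+1}/w_j$. For large $l$, let $j=j(l)$ be the largest $j\le l$ with $2^{l-j}\ge aw_j$. Then $j(l)\to\infty$, and $j(l)<l$ for large $l$. With $b=2^j$ and $K=K(l)=2^{l-j}$, maximality gives $aw_j\le K\le2C_0aw_j$. The map $l\mapsto(j,K)$ is one-to-one, so
\[
\sum_le^{-\veps^2K(l)/4}\le\sum_j\sum_{K\ge aw_j}e^{-\veps^2K/4}\le\frac1{1-e^{-\veps^2/4}}\sum_je^{-\theta w_j}<\infty .
\]
Thus a.s., for all large $l$, the event \eqref{ev1} fails, and the event in \eqref{adm} occurs with $2C_0a$ in place of $a$. For $2^{l-1}\le n\le2^l$, both $\lfloor n/b\rfloor$ and $\lceil n/b\rceil$ lie in $[K/2,K]$, and $r_n\sim nr_b/b$ by (a). Consequently
\[
\up\le1+2\veps,\qquad \lo+\sqrt{2C_0\Gamma a\,\lo}\ge1-3\veps .
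\]
This gives $\lo>0$. Since $\up\ge1$ and $\veps$ is arbitrary, it also gives $\up=1$. If every $\theta$ is allowed, let $\theta\to0$ and then $\veps\to0$ to get $\lo=1$.
\halmos

\pf{Theorem \ref{suff}}
From $h_{2n}(y)\le h_n(y)+Eh_n(y-S_n)$ we get $I_n\le I_{2n}\le4I_n$. So, for $2^j\le n\le2^{j+1}$, the ratio $r_n/I_n$ is within a constant factor of $w_j:=r_{2^j}/I_{2^j}$. Hence $\sum_je^{-\theta w_j}<\infty$ for every $\theta$. In particular $I_n=o(r_n)$, and \eqref{sv} follows from \eqref{CS} and \eqref{doub}. By \eqref{basic}, $(w_j)$ is admissible, and Lemma \ref{conv} applies.
\halmos

\pf{Theorem \ref{symm}}
The characteristic function $\phi$ of $X$ is real, and $u_n=(2\pi)^{-1}\int_{-\pi}^\pi\phi(t)^n\rmd t$. So $u_{2n}$ is positive and log-convex in $n$, and $u_k\le u_{2n}$ for $k\ge2n$. Put
\[
\delta_j=2^ju_{2^{j+1}}/G_{2^j},\quad j\ge0 .
\]
For $2^j\le n\le2^{j+1}$ we have $\delta_{j+1}/2\le nu_{2n}/G_n\le2\delta_j$. Hence $J(\theta)$ is finite for all $\theta$, or for some $\theta$, exactly when the same is true of $\sum_je^{-\theta/\delta_j}$. Further,
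\[
G_{4n}-G_{2n}\le2nu_{2n}\le4(G_{2n+1}-G_n),
\]
so \eqref{sv} is equivalent to $\delta_j\to0$. Thus \eqref{sv} follows from the finiteness of $J$. By Theorem \ref{weak} it also follows from the strong law. We may therefore assume \eqref{sv}, and it is enough to prove (i)--(iii).

The sequence $(\delta_j)$ may be very irregular, so we replace it by a majorant. Define $w_j$ and $\cJ$ by
\[
\frac1{w_j}=\max_{0\le i\le j}\Big(\frac34\Big)^{j-i}\delta_i,\qquad \cJ=\{j:w_j=1/\delta_j\}.
\]
Then $w_j\to\infty$ and $w_{j+1}\le4w_j/3$. If $i$ is the last element of $\cJ$ not exceeding $j$, then $w_j=(4/3)^{j-i}w_i$. Since $\inf_jw_j>0$, it follows that
\begin{equation}\label{rec}
\sum_{j\in\cJ}e^{-\theta w_j}\le\sum_je^{-\theta/\delta_j}\le\sum_je^{-\theta w_j}\le C_\theta\sum_{j\in\cJ}e^{-\theta w_j}.
\end{equation}
For $b=2^j$, symmetry gives
\[
\|g_b\|_2^2=\sum_{i,k<b}u_{i+k}\le\sum_{k<2b}(k+1)u_k\le3+8G_b\sum_{i<j}2^i\delta_i .
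\]
Together with \eqref{Ig} and $r_bG_b\ge b$, this yields
\[
\frac{I_b}{r_b}\le12\cdot2^{-j}+32\sum_{i<j}2^{i-j}\delta_i\le\frac C{w_j}.
\]
So $(w_j)$ is admissible. Lemma \ref{conv} proves (i), and all of (ii) except the inequality $\lo<1$. For the rest we need a lower bound on the probability of a small range.

\begin{lem}\label{conf}
Let $X$ be symmetric and assume \eqref{sv}. Let $a>0$ and $\gamma>\gamma_a:=16(1-e^{-a/16})/a$. For large $j\in\cJ$, let $K_j$ be the power of 2 in $[aw_j,2aw_j)$, and put $N=2^jK_j$. Then there is a $c>0$ such that, for all large $j\in\cJ$,
\[
P(R_N\le\gamma r_N)\ge c\,e^{-11K_j}.
\]
\end{lem}

\pf{Lemma \ref{conf}}
Write $b=2^j$ and $K=K_j$. We first find a small set which the walk is slow to leave. Since $j\in\cJ$, we have $\delta_{j-1}\le4\delta_j/3$, and hence $u_b\le3u_{2b}$. By log-convexity,
\[
u_{2b+2}/u_{2b}\ge(u_{2b}/u_b)^{2/b}\ge3^{-2/b}.
\]
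Let $\mathcal E(f)=\frac12\sum_{y,z}P(X=z-y)(f(y)-f(z))^2$ be the Dirichlet form of the walk. Take $f(y)=P(S_b=y)+P(S_{b+1}=y)$. Then $\|f\|_1=2$, $\|f\|_2^2\ge u_{2b}$, and
\[
\mathcal E(f)=\frac1{2\pi}\int_{-\pi}^\pi\phi^{2b}(1+\phi)^2(1-\phi)\,\rmd t\le2(u_{2b}-u_{2b+2})\le\frac{5u_{2b}}b .
\]
Put $f_0=(f-u_{2b}/8)^+$. Since $f_0^2\ge f^2-u_{2b}f/4$, we have $\|f_0\|_2^2\ge u_{2b}/2$. Also $\mathcal E(f_0)\le\mathcal E(f)$, and the support of $f_0$ has at most $v:=16/u_{2b}$ points. The matrix $(P(X=z-y))$, restricted to this support, therefore has largest eigenvalue $\lambda\ge1-10/b$. Let $\xi\ge0$ be a corresponding eigenvector, extended by zero, with $\|\xi\|_2=1$. Let $B=\{\xi>0\}$, so that $|B|\le v$.

Under a new measure $Q$, let $(S_n)$ be the Markov chain on $B$ with initial law $\xi^2$ and transition probabilities $P(X=z-y)\xi(z)/(\lambda\xi(y))$. This chain is stationary and reversible. The $Q$-probability that its first $n$ increments are $x_1,\ldots,x_n$ is at most
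\[
\lambda^{-n}\prod_{i\le n}P(X=x_i)\sum_y\xi(y)\,\xi(y+x_1+\cdots+x_n)\le\lambda^{-n}\prod_{i\le n}P(X=x_i).
\]
For large $b$ we have $\lambda^{-b}\le e^{11}$. So, for events $F$ determined by the first $kb$ increments,
\begin{equation}\label{com}
Q(F)\le e^{11k}P(F).
\end{equation}
By \eqref{com} with $k=1$ and \eqref{w2}, $E_Q|R_b-r_b|=o(r_b)$. Let $\pi_y=Q(y\in\{S_0,\ldots,S_b\})$. Then
\[
s:=\sum_{y\in B}\pi_y=E_QR_{b+1}\sim r_b .
\]

For $y\in B$, define an operator on $L^2(B,\xi^2)$ by
\[
T_y\psi(z)=E_Q\big(\psi(S_b);\ y\notin\{S_0,\ldots,S_b\}\mid S_0=z\big).
\]
It is self-adjoint, by reversibility. As $K$ is even, the spectral theorem and Jensen's inequality give
\[
Q(y\notin\{S_0,\ldots,S_{Kb}\})=\langle1,T_y^K1\rangle\ge\langle1,T_y1\rangle^K=(1-\pi_y)^K .
\]
The function $1-(1-t)^K$ is concave on $[0,1]$ and vanishes at 0. Hence
\[
E_QR_N\le\sum_{y\in B}\big(1-(1-\pi_y)^K\big)\le v\big(1-(1-s/v)^K\big).
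\]
Here $s/v\sim bu_{2b}/(16G_b)=1/(16w_j)$. So $Ks/v$ is bounded, and is at least $a/16-o(1)$. Since $(1-e^{-t})/t$ is decreasing, we get $E_QR_N\le(\gamma_a+o(1))Ks$. By Lemma \ref{conv}(a), $Ks\sim r_N$. Markov's inequality now gives $Q(R_N\le\gamma r_N)\ge1-\gamma_a/\gamma-o(1)$, and \eqref{com} finishes the proof.
\halmos

\bigskip
Returning to Theorem \ref{symm}, suppose that $\sum_je^{-\theta/\delta_j}=\infty$, and take $a=\theta/22$. By \eqref{rec}, $\sum_{j\in\cJ}e^{-11K_j}=\infty$. For a fixed $l$, the indices $j\in\cJ$ with $2^jK_j=2^l$ have distinct values of $K_j$. So their terms add up to at most twice the largest of them. By Lemma \ref{conf},
\[
\sum_lP(R_{2^l}\le\gamma r_{2^l})=\infty\quad\text{for every }\gamma>\gamma_a .
\]
Lemma \ref{BC} gives $\lo\le\gamma_a<1$, which completes (ii). Since $\gamma_a\to0$ as $a\to\infty$, it also proves (iii).
\halmos

\section{Proofs for Section \ref{s3}}\label{s6}

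In this section \eqref{cauchy} is in force. Replacing $X$ by $-X$ if necessary, we take $p\ge1/2$. Put $\omega(x)=L(x)/M(x)\in(0,1]$. The next lemma collects the analytic estimates that we need. They are of a familiar kind (cf.\ \cite{Ber,LR}), and are proved in the Appendix.

\begin{lem}\label{est}
The function $M$ is slowly varying, and the walk is recurrent if and only if $H(\infty)=\infty$. In the recurrent case there is a sequence $x=x_b$, regularly varying in $b$ with index 1 and satisfying $x\sim bM(x)$, such that the following hold.

(a) For large $b$, $x/r_b\asymp M(x)H(x)$ and $I_b\le Cr_b^2/x$.

(b) For large $b$, $h_b(y)\ge2c_1r_b/x$ for all integers $y$ with $|y-\frac34b\mu(x)|\le x/9$. Here $c_1>0$ is a constant.

(c) If $p=1/2$, then $MH\to\infty$. If $p>1/2$, then $MH\asymp1$, $\mu$ is eventually negative, $\omega\to0$, and $\int^\infty\omega(y)\,\rmd y/y=\infty$.
\end{lem}

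\pf{Theorem \ref{cau}}
We write $x=x_b$, $\mu=\mu(x)$ and $\omega=\omega(x)$. Then
\[
bL(x)/x\sim\omega,\qquad b|\mu|/x=1-\omega+o(1).
\]
Karamata's theorem gives $E(X^2;|X|\le y)\sim yL(y)$. Truncating at $y$ and applying Kolmogorov's inequality, we get, for large $y$, all $n$ and all $t>0$,
\begin{equation}\label{kol}
P\Big(\max_{k\le n}|S_k-k\mu(y)|>ty\Big)\le C(1+t^{-2})\,nL(y)/y .
\end{equation}

\medskip\noindent\emph{The weak law.}
If $p=1/2$, Lemma \ref{est} gives $I_b=o(r_b)$, so $r_{2b}\sim2r_b$ by \eqref{CS}. If $p>1/2$, then $\omega\to0$. For each $t>0$, \eqref{kol} shows that $A_0\cap A_1\subset[b\mu-tx,b\mu+tx]$ with probability tending to one. Since $x\asymp r_b$, we have $|A_0\cap A_1|/r_b\to0$ in probability, and also in mean by \eqref{mom}. Again $r_{2b}\sim2r_b$. So \eqref{sv} holds in both cases.

\medskip\noindent\emph{Part (a): convergence of the integral.}
Let $p=1/2$, $b=2^j$ and $w_j=W(x_b)$. The function $W$ is slowly varying and tends to infinity, and $x_{2b}/x_b\to2$. Hence $w_j\to\infty$ and $w_{j+1}/w_j\to1$. Also $J^*(\theta)$ is finite for all $\theta$, or for some $\theta$, exactly when the same is true of $\sum_je^{-\theta w_j}$. We claim that $(w_j)$ is admissible.

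Fix $\veps\in(0,1/4]$, and let $\omega_0\le1/10$ be small, depending on $\veps$. For those $j$ with $\omega>\omega_0$, Lemma \ref{est}(a) gives $w_j\le C\log(e/\omega_0)\,r_b/I_b$. For these $j$, \eqref{adm} follows from \eqref{basic}.

Now let $j$ be large, with $\omega\le\omega_0$. Then $0.8x\le b|\mu|\le1.1x$. Call block $i$ \emph{bad} if
\[
\max_{k\le b}|S_{ib+k}-S_{ib}-k\mu|>x/4 .
\]
By \eqref{kol} this has probability at most $C\omega$. In a block which is not bad, the walk stays within $2x$ of its starting point and advances by at least $x/2$ in the direction of $\mu$. By \eqref{mom},
\[
\sum_{|y|>2x}h_b(y)\le E(R_b;\ \text{block 0 is bad})\le r_b\sqrt{2C\omega}\le\veps r_b,
\]
if $\omega_0$ is small enough. So we can localise \eqref{CS}:
\[
Y_i\le\sqrt{I_b}\;\big|B_i\cap[S_{ib}-2x,S_{ib}+2x]\big|^{1/2}+\veps r_b .
\]
Let $Z$ be the number of bad blocks among the first $K$. The points $S_{ib}$, $i<K$, fall into at most $Z+1$ monotone runs, with spacings at least $x/2$ in each run. Any site therefore lies in at most $9(Z+1)$ of the intervals $[S_{ib}-2x,S_{ib}+2x]$. Another use of the Cauchy--Schwarz inequality gives, for $k\le K$,
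\begin{equation}\label{loc}
\frac1{kr_b}\sum_{i<k}Y_i\le\sqrt{9(Z+1)(I_b/r_b)z_k}+\veps .
\end{equation}
Put $\Lambda=\log(e/\omega)$. For small $\omega_0$,
\[
P(Z\ge K/\Lambda)\le e^{-K/2}Ee^{\Lambda Z/2}\le\exp\big(-K/2+CK\sqrt{e\omega}\big)\le e^{-K/4}.
\]
If $Z<K/\Lambda$ and $K\le aw_j$, then $Z<aM(x)H(x)$. Since $MH\to\infty$, we then have $9(Z+1)I_b/r_b\le Ca$ for large $j$, with $C$ independent of $a$. Combining this with \eqref{loc} and Lemma \ref{mart} proves \eqref{adm}, and hence the claim. Lemma \ref{conv} now gives (i), and all of (ii) except the inequality $\lo<1$.

\medskip\noindent\emph{Part (a): divergence of the integral.}
We force the walk to cross the same interval many times. By \eqref{kol}, with $y$ a large multiple of $x$, and the slow variation of $M$, there is a $\rho\ge1$ such that
\[
P\Big(\max_{k\le b}|S_k|\le\rho x\Big)\ge1/2\quad\text{for all large }b .
\]
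Let $U=[-x/20,x/20]$, and let $V$ be the set of integers within $x/20$ of $\frac34b\mu$. Then $|V|\sim x/10$ and $V\subset[-x,x]$. We use two kinds of conditioned path.

A \emph{free stage} starts at a point of $U$, lasts $b$ steps, and is conditioned to end in $[-(\rho+1)x,(\rho+1)x]$. The conditioning event has probability at least $1/2$. So the expected range of the stage is at most $r_b+2E|R_b-r_b|=(1+o(1))r_b$. (As usual, the final position is not counted.) By Lemma \ref{est}(b) and the strong Markov property at the hitting time, the stage visits any given $y\in V$ with probability at least $\beta:=c_1r_b/x$.

A \emph{return stage} starts at a point $z$ with $|z|\le(\rho+1)x$ and lasts $b'=\lfloor\kappa b\rfloor$ steps, where $\kappa>0$ is fixed. Choose an interval
\[
\Delta\subset[-z-x/40,\,-z+x/40]\setminus[-x/100,\,x/100]
\]
of length $x/100$. We condition on the event that one step lies in $\Delta$, while all the partial sums of the other $b'-1$ steps are at most $x/200$ in modulus. By \eqref{kol}, there is a $\kappa_0>0$ such that the latter requirement has probability at least $1/2$ when $\kappa\le\kappa_0$. That requirement also prevents any other step from lying in $\Delta$. By \eqref{cauchy} with $p=1/2$, we have $P(X\in\Delta)\ge cL(x)/x$, uniformly in $z$. So the conditioning event has probability at least $b'P(X\in\Delta)/2\ge c\kappa\omega$.

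A return stage stays in $[-(\rho+2)x,(\rho+2)x]$ and ends in $U$. The sites it visits lie in two translates of the set visited by the path with the special step deleted. Hence its expected range is at most $4r_{b'}=(4\kappa+o(1))r_b$.

Let $Q$ be the law of the path which starts at 0 and alternates $K$ free stages with $K$ return stages. The path has length $N=K(b+b')$, and
\begin{equation}\label{com2}
P(F)\ge(c\kappa\omega)^KQ(F)
\end{equation}
for every event $F$ determined by $N$ steps. Under $Q$, the number of free stages which visit a given $y\in V$ stochastically dominates a binomial variable ${\rm Bin}(K,\beta)$. When the ranges of the stages are added, a site visited by two stages is counted at least twice. Therefore
\begin{equation}\label{EQ}
E_QR_N\le(1+4\kappa+o(1))Kr_b-|V|\,P({\rm Bin}(K,\beta)\ge2).
\end{equation}

Fix $a>0$, and take $b=2^j$ and $K=\lceil ax/r_b\rceil$. Then $K\to\infty$, $Kr_b\sim ax$ and $K\le CaM(x)H(x)\le Caw_j$. By Lemma \ref{conv}(a), $r_N\ge r_{Kb}\sim Kr_b$. Since $x_b/r_b$ is slowly varying, the lengths $N=N_j$ satisfy $N_{j+1}/N_j\to2$, so Lemma \ref{BC} is available.

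Suppose first that $a\le1$. As $K\beta\to c_1a$, the Poisson approximation gives $P({\rm Bin}(K,\beta)\ge2)\ge ca^2$ for large $j$. So the term subtracted in \eqref{EQ} is at least $c_2aKr_b$, where $c_2\in(0,1)$ does not depend on $a$. Choose $\kappa=a\min(\kappa_0,c_2/8)$. Then $E_QR_N\le(1-c_2a/2+o(1))r_N$. By Markov's inequality and \eqref{com2}, for large $j$,
\[
P\big(R_N\le(1-c_2a/4)r_N\big)\ge c(a)(c\kappa\omega)^K\ge c(a)\exp\big(-Ca\log(e/a)\,w_j\big),
\]
where $c(a)>0$, and $C$ does not depend on $a$. If $\sum_je^{-\theta w_j}=\infty$ for some $\theta$, choose $a$ with $Ca\log(e/a)\le\theta$. Lemma \ref{BC} gives $\lo<1$, which completes (ii).

For (iii), let $a$ be arbitrary and take $\kappa=\kappa_0$. This time, condition each free stage to stay within $\rho x$ of its starting point. Then \eqref{com2} still holds, and $R_N\le(2\rho+5)x$ under $Q$. Thus, for large $j$,
\[
P\big(R_N\le a^{-1}(2\rho+6)\,r_N\big)\ge e^{-Caw_j}.
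\]
If $\sum_je^{-\theta w_j}=\infty$ for every $\theta$, then $\lo\le(2\rho+6)/a$ for every $a$. So $\lo=0$.

\medskip\noindent\emph{Part (b).}
Let $p>1/2$. By Lemma \ref{est}(c), $W\le C\log(e/\omega)$ at infinity. So $e^{-\theta W}\ge\omega/e$ for small $\theta$, and $J^*(\theta)=\infty$.

Now $b\mu\sim-x$, $x\asymp r_b$, and $\beta$ is bounded away from zero. Let $Q$ be the law of a path with three stages, of total length $N=2b+b'$. The first has $b$ steps and is conditioned to end in $[-2x,-x/2]$. By \eqref{kol} this event has probability tending to one. The second is a return stage. Here $\Delta\subset(0,\infty)$, so the bound on $P(X\in\Delta)$ remains valid. The third consists of $b$ unconditioned steps.

By Lemma \ref{est}(b), each $y\in V$ is visited in both the first and the third stage with $Q$-probability at least $\beta^2$. For a small fixed $\kappa$ and large $b$, it follows that
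\[
E_QR_N\le(2+4\kappa+o(1))r_b-\beta^2|V|\le(2-c)r_b .
\]
Also $r_N\ge r_{2b}\sim2r_b$, and $P\ge c\kappa\omega\,Q$. Markov's inequality therefore gives a $\gamma<1$ such that $P(R_N\le\gamma r_N)\ge c\,\omega(x_b)$ for large $b$. Along $b=2^j$ these bounds have an infinite sum, by Lemma \ref{est}(c) and the slow variation of $\omega$. Lemma \ref{BC} gives $\lo<1$.

The equivalence stated in the theorem follows from (a) and (b).
\halmos

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\bf Proof of Lemma \ref{est}}.\
We start with the truncated mean. Let $F(y)=P(X>y)-P(X<-y)$. Then $yF(y)=(2p-1+o(1))L(y)$ and $\mu(y)=\int_0^yF(z)\,\rmd z-yF(y)$. Hence, locally uniformly in $t>0$,
\begin{equation}\label{A1}
\mu(ty)-\mu(y)=\big((2p-1)\log t+o(1)\big)L(y),\quad y\to\infty .
\end{equation}
If $p=1/2$, it follows that $M(ty)-M(y)=o(L(y))$, so $M$ is slowly varying.

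If $p>1/2$ there are three cases. When $E|X|=\infty$, we have $\mu\sim(2p-1)L_1$, where $L_1(y)=\int_1^yL(z)\rmd z/z$. When $EX$ is finite and nonzero, $\mu\to EX$ and $L\to0$. When $EX=0$, we have $\mu\sim-(2p-1)L_2$, where $L_2(y)=\int_y^\infty L(z)\rmd z/z$. By Karamata's theorem, in each case $L=o(|\mu|)$ and $M$ is slowly varying. Direct integration shows that $H(\infty)<\infty$ in the first two cases. In the third, $H\sim(2p-1)^{-2}/L_2$ and $\int^y\omega(z)\rmd z/z\asymp\log(1/L_2(y))\to\infty$.

For any $p$, \eqref{A1} and the slow variation of $L$ and $M$ give
\[
\Big|\frac1{M(2y)}-\frac1{M(y)}\Big|=O\big(H(2y)-H(y)\big),
\]
with $o$ in place of $O$ when $p=1/2$. Summing over dyadic intervals, we get $1/M=O(H)$. If $p=1/2$ and $H(\infty)=\infty$, we get $1/M=o(H)$. So (c) will follow once the recurrence criterion is proved.

Next we define $x_b$. Let $d_b$ be regularly varying with index 1 and satisfy $d_b\sim bL(d_b)$. Put $x_b=bM(d_b)$, which is also regularly varying with index 1. We claim that
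\begin{equation}\label{A2}
|L(x_b)-L(d_b)|+|\mu(x_b)-\mu(d_b)|=o(M(d_b)).
\end{equation}
Let $t=x_b/d_b\sim1/\omega(d_b)\ge1$. Along a subsequence on which $t$ is bounded we must have $p=1/2$, and \eqref{A2} follows from \eqref{A1}. Along a subsequence on which $t\to\infty$, Potter's bounds show that the left side of \eqref{A2} is at most $Ct^{1/2}L(d_b)=o(tL(d_b))$. This proves the claim. In particular, with $x=x_b$,
\begin{equation}\label{A3}
x\sim bM(x),\qquad b\mu(x)=b\mu(d_b)+o(x).
\end{equation}

To prove (a), let $\psi(t)=1-Ee^{itX}$. Truncating $X$ at $1/t$, we find, as $t\downarrow0$,
\[
{\rm Re}\,\psi(t)\asymp tL(1/t),\qquad|{\rm Im}\,\psi(t)+t\mu(1/t)|\le CtL(1/t).
\]
Hence $|\psi(t)|\asymp tM(1/t)$. Since the support of $X$ generates $\Z$, ${\rm Re}\,\psi$ is positive on $(0,\pi]$. By \eqref{A3} and regular variation, $|\psi|\le C/b$ on $(0,1/x]$ and $|\psi|\ge c/b$ on $[1/x,\pi]$. Furthermore,
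\[
\int_{1/x}^\pi\frac{\rmd t}{|\psi|^2}\asymp\frac x{M(x)^2}\asymp\frac{b^2}x,\qquad
\int_{1/x}^\pi\frac{{\rm Re}\,\psi}{|\psi|^2}\,\rmd t\asymp H(x).
\]
Put $s=1-1/b$ and $\tilde g(y)=\sum_ks^kP(S_k=y)$. Then $g_b\le e\tilde g$. Also $\tilde g(0)\le CG_b$, because any $b$ consecutive terms $u_k$ add up to at most $G_b$. The Fourier transform of $\tilde g$ is $1/(b^{-1}+s\psi)$. By inversion and Parseval's identity,
\begin{gather*}
G_b\asymp\int_0^\pi\frac{b^{-1}+{\rm Re}\,\psi}{b^{-2}+|\psi|^2}\,\rmd t\asymp\frac bx+H(x)\asymp H(x),\\
\|g_b\|_2^2\le C\int_0^\pi\frac{\rmd t}{b^{-2}+|\psi|^2}\le\frac{Cb^2}x .
\end{gather*}
In the first line we used $b/x\sim1/M(x)=O(H(x))$. That line gives the recurrence criterion, and with it (c). Part (a) follows from the two lines, \eqref{Ig} and $r_b\asymp b/G_b$.

It remains to prove (b). Let $\sigma$ be the maximal span of $X$, so that $X\in x_0+\sigma\Z$ a.s., with $x_0$ prime to $\sigma$. Under \eqref{cauchy}, $(S_k-k\mu(d_k))/d_k$ converges to a stable law of index one. Its density $f$ is continuous and positive on the whole line. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that
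\[
\sup_{y\in kx_0+\sigma\Z}\Big|\frac{d_k}\sigma P(S_k=y)-f\Big(\frac{y-k\mu(d_k)}{d_k}\Big)\Big|\to0 .
\]
Let $m=\mu(d_b)$. For $b/2\le k<b$ we have $d_k\asymp d_b$, and $k|\mu(d_k)-m|\le Cd_b$ by \eqref{A1}. So, for large $b$,
\begin{equation}\label{A4}
P(S_k=y)\ge c/d_b\quad\text{if }\ b/2\le k<b,\ \ |y-km|\le d_b,\ \ y\equiv kx_0\ ({\rm mod}\ \sigma).
\end{equation}
Suppose that $|y-\frac34b\mu(x)|\le x/9$. Since $d_b+b|m|\sim x$, \eqref{A3} gives $|y-\frac34bm|\le(d_b+b|m|)/8$ for large $b$. Hence there is a real $k_0\in[5b/8,7b/8]$ with $|y-k_0m|\le d_b/8$. As $b|m|\le x$ and $d_b\le(1+o(1))x$, every integer $k$ with $|k-k_0|\le bd_b/(9x)$ satisfies the first two conditions in \eqref{A4}. The number of these integers is of order $bd_b/x$, which tends to infinity, and one in every $\sigma$ of them satisfies the third condition. Thus $g_b(y)\ge cb/x$. By \eqref{gh}, $h_b(y)\ge g_b(y)/G_b\ge cr_b/x$.
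\halmos

\end{document}
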